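\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\cJ}{\mathcal{J}}
\begin{document}

\title{Nonperturbative Factorization of Drell-Yan Production\\
in Conformal Gauge Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that Drell-Yan production in a bounded region of space-time
factorizes at all twists, without use of perturbation theory, in
four-dimensional theories that obey the usual axioms of conformal field
theory. The twist expansion converges for a dense set of incoming wave
packets. We bound its remainder and continue it to collisions at
arbitrary times.
\end{abstract}

\section{Introduction}
\label{intro}

This paper establishes factorization theorems for the Drell-Yan process
that hold at finite coupling and at every power of the hard scale $Q$.
They apply to gauge theories at a fixed point of the renormalization
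group, such as massless QCD in its conformal window \cite{BZ} and
$\mathcal N=4$ Yang-Mills theory. The present section defines the
observable and states the theorems. Section \ref{pdfs} relates them to
parton distributions, and Sects.\ \ref{states} to \ref{proofs} contain
the proofs.

The standard theorem, reviewed by Collins, Soper and Sterman
\cite{review}, expresses the leading power of the cross section in terms
of two parton distributions and a hard coefficient. It is proved order
by order in perturbation theory \cite{proofs,book}. The review points out
two limitations. The passage from Feynman graphs to hadrons is an
assumption, and the proof supplies neither a bound on the remainder nor
a factorized form for it. Factorization at all powers was proposed by
Politzer \cite{Politzer}, and Qiu and Sterman \cite{QS} extended the
perturbative argument to the $1/Q^2$ correction. At order $1/Q^4$,
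calculations with massive particles give soft gluon effects that do not
cancel \cite{DFT} or factorize \cite{BRS}. Recent accounts of the subject
\cite{Sterman,SY} continue to rest on the perturbative analysis.

For deeply inelastic scattering, the operator product expansion (OPE)
addresses both limitations, and it has been applied at finite coupling
in conformal theories \cite{DIS}. For Drell-Yan, an expansion of the two
currents leaves matrix elements in a two-hadron state, and so does not
separate the hadrons. We shall derive an expansion that does separate
them. To our knowledge it is the first factorization theorem for this
process that is nonperturbative, or that covers all twists in an
interacting theory.

Two restrictions should be kept in mind. The coupling does not run, and
the lepton pair is produced within a region of space-time whose size,
though arbitrary, is held fixed in units of $1/Q$. Our results therefore
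do not contain the standard theorem as a special case.

\subsection{Drell-Yan in a Bounded Region}

We use units in which $Q=1$, and write $x^\pm=x^0\pm x^3$ and
$P^\pm=(P^0\pm P^3)/2$. The mass scales of the hadrons are
$\lambda_A=m_A/Q$ and $\lambda_B=m_B/Q$, and $\lambda$ is the larger of
the two.

In a conformal theory a hadron is a wave packet created by a gauge
invariant operator. Let $A$ be a scalar primary of dimension $\Delta_A$,
and let $g_A$ be a smooth function with compact support in $\xi^+<0$.
The source for hadron $A$ is
\begin{equation}
A_\alpha=\lambda_A^{-\Delta_A}\int d^4\xi\; g_A(\xi)\,
A\!\left(x^+=\frac{\xi^+}{\lambda_A^2},\ x^-=\xi^-+\alpha,\
x_\perp=\frac{\xi_\perp}{\lambda_A}\right),
\label{source}
\end{equation}
and the hadron state is
\begin{equation}
|A\rangle=A_{c+i\eta}|0\rangle\equiv e^{(ic-\eta)P^+}A_0|0\rangle .
\label{onehadron}
\end{equation}
A change of $\lambda_A$ is a dilatation combined with a boost. The norm
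is thus independent of $\lambda_A$, and the momenta have the collinear
scaling $(P^+,P^-,P_\perp)\sim(1,\lambda_A^2,\lambda_A)$. The real
parameter $c$ delays the arrival of the packet, while $\eta\ge0$ damps
its large momenta.

The source $B_\beta$ and the state $|B\rangle$ are defined in the same
way, with plus and minus exchanged. The incoming state $|AB\rangle$ is
$A_\alpha B_\beta|0\rangle$, continued to $\alpha=\beta=c+i\eta$. This
continuation is constructed in Sect.\ \ref{states}.

Let $J^\mu$ be the current that couples to the leptons, and let
$J(h)=\int d^4x\,h_\mu J^\mu$, with $h$ smooth and of compact support.
Our observable is
\begin{equation}
W=\langle AB|\cJ|AB\rangle,\qquad
\cJ=J(h)^\dagger J(h)-\langle0|J(h)^\dagger J(h)|0\rangle .
\label{W}
\end{equation}
This is the hadronic tensor, smeared in position space and summed over
all hadronic final states. For $h_\mu=\epsilon_\mu e^{iq\cdot x}\chi(x)$
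it is proportional to the probability, in excess of the vacuum value, of
making a pair of momentum $q$ when the coupling to leptons acts in the
window $\chi$.

\subsection{The Factorization Theorems}
\label{theorems}

The hypotheses are the Wightman axioms, conformal invariance, and
convergence of the Euclidean OPE. They are stated precisely in Sect.\
\ref{assumptions}. By twist we mean collinear twist \cite{BKM}, the
exact dimension of an operator minus its boost weight along the
direction of the hadron.

The first theorem is the following. There is a number $c_0$, depending
only on $\eta$ and on the supports of $h$, $g_A$ and $g_B$, such that for
$c\ge c_0$ and $\lambda\le1/(2c)$,
\begin{equation}
W=\sum_{i,j}\langle A|O^A_i(0)|A\rangle\;H^{ij}\;
\langle B|O^B_j(0)|B\rangle .
\label{thm1}
\end{equation}
Here $O^A_i$ and $O^B_j$ run over bases of gauge invariant local
operators, of twists $t_i$ and $t_j$. Each term is exactly proportional
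to $\lambda_A^{t_i}\lambda_B^{t_j}$. The hard coefficient $H^{ij}$ is a
vacuum four-point function, given in Eq.\ (\ref{H}). It depends on $h$
and $c$, but not on the operators $A$ and $B$, their wave functions, or
their mass scales. With operators of equal dimension and twist grouped
together, the series converges absolutely. If $W_{<N}$ denotes the sum of
the terms with $t_i+t_j<N$, then
\begin{equation}
|W-W_{<N}|\le C\,(2c\lambda)^N ,
\label{remainder}
\end{equation}
where $C$ is independent of both $N$ and $\lambda$.

The condition $c\ge c_0$ still leaves a dense set of hadron states. Fix
$c$, $\eta$ and a small ball in $\xi^+<0$. By the Reeh-Schlieder argument
\cite{SW}, the vectors $A_0|0\rangle$ with $g_A$ supported in that ball
are dense in the space of all states made by one operator $A$. The factor
in Eq.\ (\ref{onehadron}) is bounded and has dense range, so the same is
true of the vectors $|A\rangle$. Equation (\ref{thm1}) therefore applies
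to packets arbitrarily close to any prescribed ones, including packets
that collide inside the window.

The constant $C$ may grow as such an approximation is improved. The
second theorem deals directly with any real $c$. Let $\eta>0$ and
$\lambda_A=\lambda_B$; any other fixed ratio can be absorbed in $g_B$.
Regard $W$ and $W_{<N}$ as functions of the delay, and choose a delay
$c_1>\max(c,c_0)$ at which the first theorem applies. Then, as
$\lambda\to0$, for every $N>0$,
\begin{equation}
W(c)=\sum_{l<L}b_l\,\frac{d^{\,l}W_{<N}}{dc^l}(c_1)
+O(\lambda^{\omega N-2\nu}) .
\label{thm2a}
\end{equation}
The constants $\omega>0$ and $\nu$ do not depend on $N$. The integer $L$
is of order $N\ln(1/\lambda)$, and the numbers $b_l$ depend only on $L$,
$c$, $c_1$ and $\eta$. A derivative with respect to $c$ acts on each
operator as a derivative along its light ray, which preserves twist. So,
at any time and to any power accuracy, the hadrons enter only through
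products of one-hadron matrix elements of bounded twist.

The power counting in Eq.\ (\ref{thm2a}) is not sharp. It becomes sharp
under one further condition, that the set of twists in the theory has a
countable closure. In that case $W_{<N}$ continues analytically from
$c_1$ to $c$, and
\begin{equation}
W(c)=W_{<N}(c)+O(\lambda^N)
\label{thm2b}
\end{equation}
for every $N$ outside a countable set. The known limit points of the
twist spectrum are sums of twists, shifted by integers \cite{largespin}.
The condition holds if there are no others. This has not been proved for
an interacting theory (see the discussion in Ref.\ \cite{PSZ}), and we
use the condition only for Eq.\ (\ref{thm2b}).

\subsection{Factorization and Time Dilation}

The physical origin of these results is the time dilation of the parton
model. Seen from the hard scattering, each hadron was made in the remote
past. In the high energy limit the two sources of hadron $A$, one in the
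amplitude and one in its conjugate, approach a single light ray at past
null infinity. Those of hadron $B$ approach a different ray.

A conformal transformation brings both rays to a finite distance, as is
done for detectors at future null infinity in Ref.\ \cite{HM}. We can
then apply the OPE to each pair of sources. This is the ``snowflake''
channel of the six-point function, whose light-cone limits have been
studied in the conformal bootstrap \cite{snowflake}. The main work is to
show that it converges for physical two-hadron states, uniformly in the
energy. No analysis of soft or Glauber gluons is required.

\section{Relation to Parton Distributions}
\label{pdfs}

Let the index $0$ denote the identity. The terms of Eq.\ (\ref{thm1})
with $j=0$ sum to $\langle A|\cJ|A\rangle\langle B|B\rangle$, as one sees
by omitting hadron $B$. They form the OPE for deeply inelastic scattering
on $A$, with Wilson coefficients $H^{i0}$. The terms with $i=0$ do the
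same for $B$. The Drell-Yan signal, which needs both beams, is the sum
over $i,j\ne0$. It contains the same matrix elements as deeply inelastic
scattering, at every twist. This is the statement of universality.

At a weakly coupled fixed point of QCD, the lowest operators are the
familiar twist-two operators and their total derivatives along the light
ray. For quarks they are generated by
\begin{equation}
\langle A|\,\bar\psi(0,x'^-,0_\perp)\,\gamma^+\,[x'^-,x^-]\,
\psi(0,x^-,0_\perp)\,|A\rangle ,
\label{pdf}
\end{equation}
where $[x'^-,x^-]$ is a Wilson line. The Fourier transform of
Eq.\ (\ref{pdf}) is a generalized parton distribution \cite{Diehl} folded
with the wave packet. Its diagonal part, integrated over the transverse
position of the hadron, gives the ordinary distribution. The exact twists
are $2+\gamma_i$, and the factor $\lambda_A^{\gamma_i}$ solves the
evolution equation at fixed coupling. The leading terms of
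Eq.\ (\ref{thm1}) are thus a factorization formula in moment space.

As an illustration, take free scalar fields and the scalar current
$J=\phi_1\phi_2$. Suppose that $A$ contains $\phi_1$, that $B$ contains
$\phi_2$, and that they have no field in common. By Wick's theorem the
Drell-Yan signal is
\begin{equation}
\int d^4x\,d^4x'\;h(x')^*h(x)\,
\langle A|{:}\phi_1(x')\phi_1(x){:}|A\rangle\,
\langle B|{:}\phi_2(x')\phi_2(x){:}|B\rangle .
\end{equation}
The first matrix element is $\lambda_A^2$ times a function of
$(\lambda_A^2x^+,x^-,\lambda_Ax_\perp)$ and the corresponding primed
variables. Its Taylor series in $\lambda_A$ is the twist expansion. The
first term places both fields on the light ray, and gives the parton
model.

In a gauge theory, individual graphs with exchanges between spectators
depend on the overlap of the transverse profiles of the two hadrons.
Equation (\ref{thm1}) shows that no such overlap appears in any term of
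the expansion of $W$.

\section{The Incoming State}
\label{states}

\subsection{Assumptions}
\label{assumptions}

We make two assumptions about the gauge invariant local operators.
\begin{itemize}
\item[(1)] They obey the Wightman axioms \cite{SW} and the conformal Ward
identities. Only finitely many have dimension below any given value.
\item[(2)] The Euclidean OPE converges in disjoint balls. Suppose that the
operators of a Euclidean correlation function lie, singly or in pairs, in
disjoint balls. Expand each pair about the center of its ball, in any
conformal coordinate, and group the terms by dimension. Then the multiple
series converges to the correlation function. On each compact set of
noncoincident points, the maximum moduli of its terms have a finite sum.
\end{itemize}
For a single pair, convergence follows from radial quantization
\cite{PRER}. The simultaneous form is the usual working axiom for higher
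point functions; see Appendix B of Ref.\ \cite{KQR} for a related
discussion. Neither assumption refers to high energy scattering. We take
them as the meaning of the statement that a gauge theory has a conformal
fixed point.

We shall also use the unitarity bounds \cite{Mack}. They imply that an
operator of dimension $\Delta$ and spin $(j,\bar\jmath)$, other than the
identity, has $j+\bar\jmath\le\Delta-1$. Hence its boost weights $s$ obey
$|s|<\Delta$, and its twists $t=\Delta-s$ are positive.

\subsection{Continuation of the Two-Hadron State}

Let $X$ be either $1$ or $J(h)$, and for real $\alpha,\beta$ set
\begin{equation}
\Phi(\alpha,\beta)=X A_\alpha B_\beta|0\rangle .
\end{equation}
For $|\alpha|,|\beta|\le\ell\equiv1/\lambda$ and small $\lambda$, the
points of the two sources satisfy $x_A^+<x_B^+$ and $x_A^->x_B^-$. They
are spacelike separated, so either source can be placed next to the
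vacuum. Since $P^\pm\ge0$, the vector $\Phi$ then extends analytically to
$\Imag\beta>0$ when $\alpha$ is in $[-\ell,\ell]$, and to $\Imag\alpha>0$
when $\beta$ is in $[-\ell,\ell]$. By temperedness it is polynomially
bounded on both sets. When $\lambda_A=\lambda_B$ the bound reads
\begin{equation}
\|\Phi(\alpha,\beta)\|\le
C\lambda^{-\nu}(1+|\alpha|)^\nu(1+|\beta|)^\nu
\label{apriori}
\end{equation}
for some integer $\nu$, because the Schwartz norms of the test functions
grow at most as powers.

We now use the flat tube theorem of Malgrange and Zerner \cite{Epstein}.
Suppose a bounded continuous function of two real variables
$\theta_1,\theta_2$ has a bounded analytic extension to
$0<\Imag\theta<\pi$ in each variable when the other is real. Then it is
jointly analytic, with the same bound, for
\begin{equation}
\Imag\theta_1>0,\qquad \Imag\theta_2>0,\qquad
\Imag\theta_1+\Imag\theta_2<\pi .
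\end{equation}
Apply this to the scalar product of $\Phi/[(\alpha+i)(\beta+i)]^\nu$ with
any fixed vector, taking
\begin{equation}
\theta_1=\ln\frac{\ell+\alpha}{\ell-\alpha},\qquad
\theta_2=\ln\frac{\ell+\beta}{\ell-\beta}.
\end{equation}
The upper half disk $|\alpha|<\ell$ corresponds to
$0<\Imag\theta_1<\pi/2$. So $\Phi$ is analytic on the product of the two
upper half disks, and obeys Eq.\ (\ref{apriori}) there. A derivative with
respect to $\alpha$ or $\beta$ only changes $g_A$ or $g_B$. The
derivatives are therefore bounded too, and $\Phi$ is continuous up to the
real diameters. This defines $|AB\rangle$ and $J(h)|AB\rangle$.

\subsection{Comparison with a Product of Sources}

For $\eta=0$ the state is simply a product of two sources acting on the
vacuum. We check that the continuation to $\eta>0$ does not build in any
correlation between the hadrons. Differentiate $n>\nu$ times in $\alpha$
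and in $\beta$, which suppresses components of small longitudinal
momentum. The resulting one-hadron state is created by the operator
\begin{equation}
\hat A=\frac{n!}{2\pi i}\int_{-\infty}^\infty
\frac{da\;A_a}{(a-\alpha)^{n+1}} ,
\end{equation}
and similarly for $\hat B$. Write
$\partial_\alpha^n\partial_\beta^n\Phi$ as a Cauchy integral around two
half disks of radius $\ell/2$. The diameters give
$X\hat A\hat B|0\rangle$ with the integrals cut off at $\pm\ell/2$. By
Eq.\ (\ref{apriori}), which also holds for all real arguments, the arcs
and the omitted tails are $O(\lambda^{n-2\nu})$. For large $n$ our state
thus agrees with the product state to any desired power.

\section{The Triple Operator Product Expansion}
\label{triple}

We keep separate shifts $\alpha,\beta$ for the ket and $\alpha',\beta'$
for the bra, all within $2\eta+1$ of $c$. At first they are real. For
large $c$ and $\lambda\le1/(2c)$, the sources of $A$, the currents, and
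the sources of $B$ are mutually spacelike. The matrix element can then be
reordered as
\begin{equation}
\langle0|\,(A^\dagger_{\alpha'}A_\alpha)\;\cJ\;
(B^\dagger_{\beta'}B_\beta)\,|0\rangle .
\label{ordered}
\end{equation}

\subsection{A Conformal Frame}
\label{frame}

Let $e_0$ and $e_3$ be the unit vectors along $x^0$ and $x^3$, and put
$\kappa=1/(2c)$. We make the conformal transformation
\begin{equation}
y=\kappa\,\frac{x-\kappa x^2e_0}{\Omega_\kappa(x)},\qquad
\Omega_\kappa(x)=(1-\kappa x^+)(1-\kappa x^-)-\kappa^2x_\perp^2 .
\label{ymap}
\end{equation}
The Ward identities can be integrated to this finite transformation if no
point passes through infinity on the way, that is, if
$\Omega_{\kappa'}>0$ for $0\le\kappa'\le\kappa$. At the currents
$\Omega_{\kappa'}=1+O(1/c)$. At the sources of $A$ we have
$\kappa'x^-\le2/3$ for large $c$, and so
\begin{equation}
\Omega_{\kappa'}\ge\frac13+\frac{\kappa'}{\lambda_A^2}
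\left(\frac{|\xi^+|}{3}-\kappa\,\xi_\perp^2\right)>0 .
\end{equation}
The same holds for $B$.

With $I(x)=-x/x^2$, Eq.\ (\ref{ymap}) gives $I(y)=2c\,I(x)+e_0$. Near
$y=-e_3$ and $y=e_3$ we use the conformal coordinates\footnote{If the
theory lacks parity, reverse one transverse axis in $u$ and in $v$.
Nothing below is affected.}
\begin{equation}
u=I(y)+e_3,\qquad v=I(y)-e_3 .
\end{equation}
For a point of the source (\ref{source}), define
$Z=\xi^+(\xi^-+\alpha)-\xi_\perp^2=c\,\xi^++O(1)$. Then
\begin{equation}
u^+=2-\frac{2c\,\xi^+}{Z},\qquad
u^-=-\lambda_A^2\,\frac{2c\,(\xi^-+\alpha)}{Z},\qquad
u_\perp=-\lambda_A\,\frac{2c\,\xi_\perp}{Z}.
\label{u}
\end{equation}
These are of order $1/c$, $c\lambda_A^2$ and $\lambda_A$, respectively.
Hence $u=O(1/c)$ uniformly for $\lambda_A\le1/(2c)$. In the same way
$v=O(1/c)$ at the sources of $B$, and $y=O(1/c)$ at the currents. The
estimates remain true when the shifts and the points $x$ have bounded
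imaginary parts. The three pairs are thus as close as we please to the
points $y=-e_3$, $0$ and $e_3$, however high the energy.

\subsection{Convergence at Complex Points}

These three points lie at zero time, so they also belong to Euclidean
space. The Euclidean balls $|u|\le\frac14$, $|y|\le\frac14$ and
$|v|\le\frac14$ are disjoint. By assumption (2), the six-point function,
with each pair expressed in its own coordinate, is
\begin{equation}
G=\sum_{\Delta_1,\Delta_2,\Delta_3}
G_{\Delta_1\Delta_2\Delta_3}(u_1,u_2;\,y_1,y_2;\,v_1,v_2).
\label{series}
\end{equation}
The labels are the dimensions of the operators in the three expansions.
The subtraction in $\cJ$ removes the terms with $\Delta_2=0$.

We first need the form of a term as a function of one pair. Expand two
operators of dimension $\Delta_\phi$, and of spin at most one, about the
position $u_2$ of the second. By scale and rotation invariance, the
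coefficient of an operator $O$ is $|u_{12}|^{\Delta_O-2\Delta_\phi}$
times a polynomial in $u_{12}/|u_{12}|$, where $u_{12}=u_1-u_2$. The
degree of the polynomial is at most $j+\bar\jmath+2\le\Delta_O+2$. Now
expand $O(u_2)$ in a Taylor series about the origin. The part of total
dimension $\Delta$ takes the form
\begin{equation}
|u_{12}|^{\Delta-n-2\Delta_\phi}
\bigl[\,p_0(u_1,u_2)+|u_{12}|\,p_1(u_1,u_2)\,\bigr],
\qquad n=\lfloor\Delta\rfloor+2 ,
\label{form}
\end{equation}
where $p_0$ and $p_1$ are homogeneous polynomials of degrees $n$ and
$n-1$. The exponent of the prefactor stays in a bounded interval as
$\Delta$ varies.

For each pair, choose a closed cube in $\mathbb R^8$ consisting of
noncoincident configurations inside the ball, and adjoin its negative. Let
$\epsilon_{\Delta_1\Delta_2\Delta_3}$ be the maximum of
$|G_{\Delta_1\Delta_2\Delta_3}|$ on the product of these three sets. By
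assumption (2) these numbers have a finite sum. Since $p_0$ and $p_1$
have opposite parity, a bound on Eq.\ (\ref{form}) on the cube and its
negative bounds each of them separately.

By Bernstein's inequality, a polynomial of degree $n$ that is bounded by
1 on $[-1,1]$ is bounded by $(1+2|z|)^n$ at any complex $z$. Apply this
in each of the eight coordinates. A polynomial of degree $n$ bounded by 1
on the cube is then bounded by $K^n$ for complex $u_1,u_2$ of norm at
most 1, where $K$ depends only on the cube. If it is homogeneous, it is
bounded by $2^{-n}$ for norms at most $\rho\equiv1/(2K)$. Doing this for
each pair in turn, we find, for complex coordinates of norm at most
$\rho$,
\begin{equation}
|G_{\Delta_1\Delta_2\Delta_3}|\le
C\,\epsilon_{\Delta_1\Delta_2\Delta_3}\,
2^{-\Delta_1-\Delta_2-\Delta_3}\,
\bigl|u_{12}^2\;y_{12}^2\;v_{12}^2\bigr|^{-p}.
\label{bound}
\end{equation}
The constants $C$ and $p$ do not depend on the dimensions. The bound holds
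on every branch of the powers in Eq.\ (\ref{form}).

Next we split the terms according to the boost weights $s_1$ and $s_3$ of
the operators at $u=0$ and $v=0$. The part of weight $s_1$ is a Fourier
coefficient with respect to $u^\pm\to e^{\pm i\varphi}u^\pm$. This
rotation preserves both $u_{12}^2$ and the complex norm, so each part
obeys Eq.\ (\ref{bound}). There are at most
$(2\Delta_1+1)(2\Delta_3+1)$ parts, and the refined series still
converges absolutely.

\subsection{Passage to Real Time}
\label{realtime}

The Wightman function in Eq.\ (\ref{ordered}) is the boundary value of a
function analytic in the tube where each point has an imaginary part in
the future of the preceding one. Intersect this tube with small complex
balls about $y=-e_3$, $0$ and $e_3$. The intersection is convex and
contains an open set of Euclidean configurations. In it the squared
separations do not vanish, because
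\begin{equation}
|z^2|\ge(\Imag z)^2\qquad\text{when $\Imag z$ is timelike.}
\label{tube}
\end{equation}
(In the rest frame of $\Imag z$, write
$z^2=(z^0-|\mathbf z|)(z^0+|\mathbf z|)$.) So the series is analytic
there, and equals the Wightman function.

To take the boundary value we use the standard argument from a power
bound, as applied to four-point functions in Ref.\ \cite{KQR}. Shift the
$l$th of the six points by $il\sigma e_0$, with $0<\sigma\le\sigma_0$,
and integrate one term against the test functions. Call the result
$T(\sigma)$. By the Cauchy-Riemann equations, a derivative in $\sigma$
can be moved onto the test functions. Equations (\ref{bound}) and
(\ref{tube}) then give, for every $r\geq0$,
\begin{equation}
|T^{(r)}(\sigma)|\le C_r\,\epsilon_{\Delta_1\Delta_2\Delta_3}\,
2^{-\Delta_1-\Delta_2-\Delta_3}\,\sigma^{-6p}.
\end{equation}
Taylor's formula about $\sigma_0$, with integral remainder of order
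$r>6p$, removes the singular factor:
\begin{equation}
|T(\sigma)|\le C\,\epsilon_{\Delta_1\Delta_2\Delta_3}\,
2^{-\Delta_1-\Delta_2-\Delta_3},\qquad 0\le\sigma\le\sigma_0 .
\label{smeared}
\end{equation}
We may therefore let $\sigma\to0$ term by term. The refined series
converges absolutely to Eq.\ (\ref{ordered}), provided $c$ is large
enough that the coordinates of Sect.\ \ref{frame} are small compared with
$\rho$. Together with the earlier requirements on $c$, this fixes $c_0$.

\section{Factorization Proofs}
\label{proofs}

\subsection{The Convergent Expansion}

Let $\tilde O_A^i$ be a basis of local operators at $u=0$, with
dimensions $\Delta_i$ and boost weights $s_i$. The point $u=\infty$ is
the original origin, $x=0$. By unitarity the two-point function between
$u=0$ and $u=\infty$ is nondegenerate at each dimension, and it vanishes
between different dimensions. There is thus a dual basis of local
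operators $O^A_i$ at $x=0$, with
$\langle O^A_i\,\tilde O_A^k\rangle=\delta_i^k$. Each $O^A_i$ is a finite
combination of primaries and their derivatives, with coefficients that
depend only on $c$.

Take the correlation function of the OPE with $O^A_i$. This identifies
its coefficients:
\begin{equation}
A^\dagger_{\alpha'}A_\alpha=\sum_i
\langle0|A^\dagger_{\alpha'}\,O^A_i(0)\,A_\alpha|0\rangle\;\tilde O_A^i .
\label{coeff}
\end{equation}
We have placed $O^A_i(0)$ between the sources, which is allowed because
it is spacelike to both. Insert Eq.\ (\ref{coeff}), and its counterpart
for $B$, in the series of Sect.\ \ref{triple}, and sum over $\Delta_2$.
This gives Eq.\ (\ref{thm1}) for real shifts, with
\begin{equation}
H^{ij}=\langle0|\,\tilde O_A^i\;\cJ\;\tilde O_B^j\,|0\rangle .
\label{H}
\end{equation}
Here the correlation function is evaluated in the $y$ frame, with the two
operators at $y=\mp e_3$. It is finite, by the estimates of Sect.\
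\ref{triple} with only the currents expanded. The map (\ref{ymap})
involves only $c$, so $H^{ij}$ makes no reference to the hadrons.

Next we give the shifts their imaginary parts. Let $\alpha,\beta$ lie in
the upper half disk of radius $2\eta+1$ about $c$, and $\alpha',\beta'$
in the lower one. In the $x$ frame each term is an analytic function
times a real power of $-x_{12}^2$ for each pair. The powers have the
Wightman $i\epsilon$ prescription, since the conformal map preserves
causal order. The imaginary shifts add a future-directed null vector to
$\Imag(x_2-x_1)$, which can only improve Eq.\ (\ref{tube}). Repeating the
derivation of Eq.\ (\ref{smeared}) with displacements of the points $x$,
we find that it holds uniformly on the half disks.

The series is therefore analytic on the half disks and continuous up to
their diameters. So is the two-hadron matrix element, by Sect.\
\ref{states}. They agree on the diameters, and hence everywhere. Setting
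$\alpha=\beta=c+i\eta$ and $\alpha'=\beta'=c-i\eta$ proves
Eq.\ (\ref{thm1}).

It remains to count powers. In Eq.\ (\ref{u}), $\lambda_A$ acts as a
dilatation by $\lambda_A$ together with the boost
$u^\pm\to\lambda_A^{\mp1}u^\pm$. The coefficient of $\tilde O^i_A$ in the
$u$ frame is thus proportional to $\lambda_A^{\Delta_i-s_i-2\Delta_A}$.
Each of the two sources also carries a conformal factor
$(2c/|x^2|)^{\Delta_A}\propto\lambda_A^{2\Delta_A}$, and a normalization
$\lambda_A^{-\Delta_A}$. Altogether,
\begin{equation}
\langle A|O^A_i(0)|A\rangle\propto\lambda_A^{t_i},\qquad
t_i=\Delta_i-s_i .
\end{equation}
The same transformation is the collinear scaling of $x$ in
Eq.\ (\ref{source}), so $t_i$ is the collinear twist of $O^A_i$.

Let $C$ be the sum of the absolute values of the terms at
$\lambda_A=\lambda_B=1/(2c)$. At smaller mass scales each term is reduced
by the factor $(2c\lambda_A)^{t_i}(2c\lambda_B)^{t_j}$. This proves
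Eq.\ (\ref{remainder}), uniformly on the half disks.

The argument applies equally with $\cJ$ replaced by $1$. It then shows
that $\langle AB|AB\rangle$ tends to
$\langle A|A\rangle\langle B|B\rangle$, with corrections of the same
factorized form.

\subsection{Continuation in Time}

Now let $\eta>0$ and $\lambda_A=\lambda_B=\lambda$. For a complex delay
$\zeta$, define $W(\zeta)$ by setting $\alpha=\beta=\zeta+i\eta$ and
$\alpha'=\beta'=\zeta-i\eta$. Let $D$ be the rectangle
$c-1<\operatorname{Re}\zeta<c_1+1$, $|\Imag\zeta|<\eta$. For small
$\lambda$, Sect.\ \ref{states} shows that $W$ is analytic in $D$, with
\begin{equation}
|W(\zeta)|\le C\lambda^{-2\nu}.
\label{crude}
\end{equation}
In a small disk $U\subset D$ about $c_1$, Eqs.\ (\ref{thm1}) and
(\ref{remainder}) hold uniformly, with the conformal frame fixed at
$c_1$.

Map $D$ conformally onto the unit disk in a variable $w$, with $c_1$
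going to $0$ and $c$ to $w_*$. Choose $r<|w_*|$ such that the disk
$|w|\le r$ lies in the image of $U$. Let $T_L$ denote the sum of the
first $L$ terms of the Taylor series in $w$, evaluated at $w_*$. Cauchy's
estimates on the two disks give
\begin{equation}
|W(c)-T_LW|\le C\lambda^{-2\nu}|w_*|^L,\qquad
|T_L(W-W_{<N})|\le C_N\,\lambda^N\,(|w_*|/r)^L .
\end{equation}
Take $L$ to be the integer nearest to $N\ln\lambda/\ln r$, and put
$\omega=\ln|w_*|/\ln r$. Both errors are then
$O(\lambda^{\omega N-2\nu})$. Since $T_L$ is a linear combination of
derivatives at $c_1$, this proves Eq.\ (\ref{thm2a}).

\subsection{The Sharp Remainder}

To prove Eq.\ (\ref{thm2b}) we combine values of $W$ at different
energies so as to cancel nearly all of the twist expansion. The method is
adapted from the theory of separately analytic functions \cite{Siciak}.
We need two results of potential theory \cite{Ransford}.
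\begin{itemize}
\item A countable compact set $E$ has zero capacity. Consequently, for
every $\epsilon>0$ there is a monic polynomial $P$ of some degree $d\ge1$,
with all its zeros in $E$, such that $|P|\le\epsilon^d$ on $E$.
\item For each compact subset of $D$ there is an $\omega'\in(0,1)$ with
the following property. An analytic function bounded by $M_1$ on $U$, and
by $M_2\ge M_1$ on $D$, is bounded by $M_1^{\omega'}M_2^{1-\omega'}$ on
that subset. This is the two-constants theorem.
\end{itemize}

Let $\Sigma$ be the closure of the set of sums $t_i+t_j$. Twists are
nonnegative, so $\Sigma$ consists of sums of two points in the closure of
the twist spectrum. By hypothesis it is countable. Hence
\begin{equation}
E=\{2^{-\tau}:\tau\in\Sigma\}\cup\{0\}
\end{equation}
is a countable compact subset of $[0,1]$.

Fix a sufficiently small $\lambda_1$, and write $\lambda=2^{-n}\mu$ with
$\lambda_1/2<\mu\le\lambda_1$. Let $F_n(\zeta)$ be $W(\zeta)$ at this
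$\lambda$. All estimates below are uniform in $\mu$. With $M=4^\nu$,
Eqs.\ (\ref{crude}) and (\ref{thm1}) give
\begin{equation}
|F_n|\le CM^n\ \text{ on }D,\qquad
F_n=\sum_\tau a_\tau(\zeta)\,2^{-\tau n}\ \text{ on }U,
\label{Fn}
\end{equation}
where $\sum_\tau|a_\tau|\le C$.

Let $S$ be the shift, $(SF)_n=F_{n+1}$. For $0\le l<d$, Eq.\ (\ref{Fn})
implies
\begin{equation}
\bigl|[S^lP(S)^nF]_0\bigr|\le
\begin{cases}
C\epsilon^{dn}&\text{on }U,\\
CM^d(M+1)^{dn}&\text{on }D .
\end{cases}
\end{equation}
Given a compact subset of $D$ and any $\delta>0$, choose $\epsilon<1$ so
that $\epsilon^{\omega'}(M+1)\le\delta$. By the two-constants theorem,
\begin{equation}
\bigl|[S^lP(S)^nF]_0\bigr|\le CM^d\,\delta^{dn}
\label{small}
\end{equation}
on that subset.

Now consider $R(z,\zeta)=\sum_{n\ge0}F_n(\zeta)z^{-n-1}$, which is
$[(z-S)^{-1}F]_0$. For large $|z|$, expansion of $[P(z)-P(S)]^{-1}$ in a
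geometric series gives
\begin{equation}
R(z,\zeta)=\sum_{n\ge0}\frac{1}{P(z)^{n+1}}
\left[\frac{P(z)-P(S)}{z-S}\,P(S)^nF\right]_0 .
\end{equation}
The quotient in brackets is a polynomial in $S$ of degree $d-1$. Also
$|P(z)|\ge\operatorname{dist}(z,E)^d$. By Eq.\ (\ref{small}), the series
converges locally uniformly wherever $\operatorname{dist}(z,E)>\delta$.
This region is connected, because $E$ is real. Since $\delta$ is
arbitrary, $R$ is analytic for all $z\notin E$ and $\zeta\in D$.

Finally take $N\notin\Sigma$. Write $F_n$ as an integral of $z^nR$ around
a large circle, and deform the contour:
\begin{equation}
F_n(\zeta)=\oint_\Gamma\frac{dz}{2\pi i}\,z^nR(z,\zeta)
+\oint_{|z|=2^{-N}}\frac{dz}{2\pi i}\,z^nR(z,\zeta).
\end{equation}
Here $\Gamma$ encloses the part of $E$ with $z>2^{-N}$. The second term
is $O(2^{-Nn})=O(\lambda^N)$. The first is analytic in $\zeta$ throughout
$D$. On $U$ we have $R=\sum_\tau a_\tau/(z-2^{-\tau})$, so there the
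first term equals $\sum_{\tau<N}a_\tau2^{-\tau n}=W_{<N}$. It is
therefore the analytic continuation of $W_{<N}$, and Eq.\ (\ref{thm2b})
follows at $\zeta=c$.

\section{Outlook and Conclusion}

We have shown that, at a conformal fixed point, Drell-Yan production has
an expansion of the same standing as the OPE for deeply inelastic
scattering. It holds at finite coupling, contains the same one-hadron
matrix elements, includes all twists, and has a bounded remainder. We end
with the two questions that the proofs leave open.

\subsection{The Integrated Cross Section}

The usual cross section is obtained by summing over windows that cover
all of space-time. Our bounds are not uniform in the position of the
window, and we have not shown that this sum commutes with the twist
expansion.

A rough estimate, which is not a proof, suggests that it fails to do so
at relative order $1/Q^4$. Two hard scatterings can occur at different
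impact parameters, each with probability of order $\lambda^2$. Their
products can meet and annihilate after a time $1/m$, at the cost of a
further $\lambda^2$. This contribution is smaller than the leading one by
$\lambda^4$, and depends on the overlap of the two hadrons. It lies
outside any window of size $1/Q$.

\subsection{Running Coupling and Masses}

Our theorems do not conflict with Refs.\ \cite{DFT,BRS}, which involve
massive particles and a sum over all production times. They do show that
nonabelian interactions between color singlet beams are not in themselves
an obstacle to factorization at $1/Q^4$ or beyond.

When the coupling runs, the frame of Sect.\ \ref{frame} is no longer
available, and the soft scale $m_Am_B/Q$ may appear in its own right. We
make no claim for that case. The continuation in time, however, uses
conformal symmetry only through the form of the expansion at large delay.
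This suggests that in QCD, too, factorization at higher twist could be
examined with the sources and currents at spacelike separation, and then
carried to physical collisions by analyticity.

\end{document}
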